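\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\con}{con}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Autodiffeomorphisms and unlinked tori]
{Why do autodiffeomorphisms identical near a fibre preserve unlinked tori?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g:S^p\times S^q\to\R^m$ be a smooth embedding under which one of the spheres
$x\times S^q$ is null-homotopic in the complement of another. In connection with a problem of
E.~Rees, A.~Skopenkov proved the following.

\textbf{Theorem.} \emph{Let $p\le q$ and $2m\ge3p+3q+4$. Then $g\circ\psi$ and $g$ are isotopic
for every autodiffeomorphism $\psi$ that is the identity near some sphere $a\times S^q$.}

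We give a short proof of this theorem, and of its version modulo knots in the wider range
$m\ge p+q+2+\max\{p,q/2\}$. The main step slides a compact set along straight segments.
No PL topology, smoothing theory or concordances are involved. Apart from textbook
differential topology, we use only Haefliger's unknotting of spheres
(and of two-component links, if $p=0$).
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of the main result}

Manifolds, embeddings and isotopies in this note are smooth. The Knotting Problem asks for the
set $E^m(N)$ of embeddings of a manifold $N$ into $\R^m$ up to isotopy; see the survey
\cite{Sk08}. Autodiffeomorphisms of $N$ act on this set by precomposition. In 2002 E.~Rees asked
what this action is for $N=S^p\times S^q$, and A.~Skopenkov \cite{Sk14} gave a partial answer,
Theorem~\ref{t:main} below. Our purpose is to prove that theorem by simpler means.

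\begin{definition}
Put $T:=S^p\times S^q$ and $n:=p+q$. We write

$\bullet$ $[g]$ for the isotopy class of an embedding $g$;

$\bullet$ $[g]\#u$ for the embedded connected sum of $[g]\in E^m(T)$ and $u\in E^m(S^n)$,
obtained by tying the knot $u$ in a small ball that meets $g(T)$ in a standard disk
(cf.\ \cite{Ha66}).

An embedding $g:T\to\R^m$ is \emph{unlinked} if there are distinct $x,y\in S^p$ such that
$g|_{x\times S^q}$ is null-homotopic in $\R^m-g(y\times S^q)$. For $p\ge1$ the space of ordered
pairs of distinct points of $S^p$ is connected, so by isotopy extension the condition then holds
for all such pairs.
\end{definition}

\begin{theorem}[{\cite[Theorem 14]{Sk14}}]\label{t:main}
Let $p\le q$, let $g:T\to\R^m$ be an unlinked embedding, and let $\psi$ be an
autodiffeomorphism of $T$ that is the identity near $a\times S^q$ for some $a\in S^p$.

\textup{(a)} For $2m\ge3p+3q+4$ we have $[g\circ\psi]=[g]$.

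\textup{(b)} For $m\ge p+q+2+\max\{p,q/2\}$ there is $u\in E^m(S^n)$ with
$[g\circ\psi]=[g]\#u$.
\end{theorem}

We quote one classical theorem. Its part (b) serves only for the degenerate case $p=0$.

\begin{theorem}[Haefliger {\cite{Ha61,Ha62}}; see also {\cite[\S\S2, 3]{Sk08}}]\label{t:hae}
Let $2m\ge3k+4$.

\textup{(a)} All embeddings $S^k\to\R^m$ are isotopic.

\textup{(b)} All unlinked embeddings $S^0\times S^k\to\R^m$ are isotopic.
\end{theorem}

\begin{remark}
(a) The proof in \cite[\S2.2]{Sk14} starts with a homotopy from $g\circ\psi$ to $g$ whose
self-intersections lie in a ball. It then invokes three substantial results. The embedding
theorem \cite[Theorem 2.4]{Sk02} yields a PL concordance, smoothing theory \cite{BH70} makes the
concordance smooth at the cost of a knot, and Hudson's theorem \cite{Hu70} turns it into an
isotopy. Here the elementary Lemma~\ref{l:cone}, proved in full, takes the place of all three.
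Theorem~\ref{t:hae}.a is used in \cite{Sk14} to pass from (b) to (a). We use it for the same
purpose, and once more in Lemma~\ref{l:split}. The classification of embeddings of $T$
\cite{Sk02,Sk15} is not needed.

(b) The idea of confining the difference between $g\circ\psi$ and $g$ to the top cell by general
position is taken from \cite[\S2.2]{Sk14}. Lemma~\ref{l:cone} is a form of engulfing. Coning off
intersections and inducting on their dimension are ideas of Zeeman \cite{Ze60},
Penrose--Whitehead--Zeeman \cite{PWZ61} and Stallings \cite{St62,St63}; for the smooth category
cf.\ \cite{CMY64}. The same ideas underlie \cite[Theorem 2.4]{Sk02}. Our version is short
because at each step we first flatten a disk of the submanifold and put the vertex of the cone at
its centre. One radial vector field then does the engulfing, and self-intersections of the cone
play no role.

(c) Unlinkedness cannot be dropped from Theorem~\ref{t:main}, by \cite[Theorem 4]{Sk14}.
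\end{remark}

\subsection{Three lemmas}

The first two lemmas replace $g\circ\psi$ by an embedding that differs from $g$ only on a disk,
and only inside a half-space missing $g(a\times S^q)$. In both we assume $p,q\ge1$. Fix points
$b\in S^p-a$ and $c\in S^q$.

\begin{lemma}\label{l:split}
If $2m\ge3q+4$, then every unlinked embedding $T\to\R^m$ is isotopic to an embedding $g$ for
which some open half-space contains $g(b\times S^q)$ and misses $g(a\times S^q)$.
\end{lemma}

\begin{lemma}\label{l:cell}
Let $m\ge n+p+2$, let $D\subset S^p$ be a closed round disk, and let $g:T\to\R^m$ be an
embedding that takes $D\times S^q$ into an open half-space $H$. If an autodiffeomorphism $\psi$
of $T$ has support in $\Int D\times S^q$, then $g\circ\psi$ is isotopic to an embedding $h$ that
takes $D\times S^q$ into $H$ and equals $g$ outside a compact subset of
\[ W:=\Int D\times(S^q-c)\cong\R^n. \]
\end{lemma}

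The third lemma will show that such a difference is a connected sum with a knot.

\begin{definition}
Let $N\subset\R^m$ be a closed $n$-manifold, $n<m$. An open set $U\subset\R^m$ is
\emph{standard} if the pair $(U,U\cap N)$ is diffeomorphic to $(\R^m,\R^n)$. A compact subset of
$\R^m$ is \emph{small} if it lies in a standard set.

For $X\subset\R^m$ we write $\dim X\le k$ if $X$ lies in the image of a smooth map of a second
countable $k$-manifold. For $k<0$ this means that $X$ is empty.
\end{definition}

\begin{lemma}\label{l:cone}
Let $N\subset\R^m$ be a closed $n$-manifold, $n<m$. Let $H\subset\R^m$ be a convex open set,
$\Delta\subset N\cap H$ a closed $n$-disk, $Z$ a subset of $N-\Delta$, and $X$ a compact subset of
$H$. Assume that
\[ X\cap N\subset\Int\Delta,\qquad \dim X\le k,\qquad \dim(Z\cap H)\le m-k-2. \]
Then there is a compact set $Y\subset\R^m-Z$ with $\dim Y\le k+n+2-m$ such that $X$ is small
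whenever $Y$ is small.
\end{lemma}

\section{Proofs}

We use the isotopy extension theorem and the following two facts \cite[Chapters 3 and 8]{Hi76}.

\emph{The disk theorem.} For $n<m$, any two embeddings of the closed $n$-disk into a connected
open subset of $\R^m$ differ by a diffeomorphism compactly supported in that subset.

\emph{General position} (a case of parametric transversality). Let $A$ be a manifold and
$F:A\times\R^r\to\R^m$ a smooth map such that each $F(\alpha,\cdot)$ is an affine surjection.
Then for almost all $w\in\R^r$ the solutions $\alpha$ of $F(\alpha,w)=0$ form a manifold of
dimension $\dim A-m$. In particular, there are none if $\dim A<m$.

\subsection{Proof of Lemmas \ref{l:split} and \ref{l:cell}}

\begin{proof}[Proof of Lemma \ref{l:split}]
Let $g$ be unlinked. By Theorem~\ref{t:hae}.a we may assume that $g(b\times S^q)$ is the standard
sphere $S^q\subset\R^{q+1}\times0$. Define
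\[ \nu:\R^{q+1}\times\R^{m-q-1}\to\R^{m-q},\qquad \nu(y,z):=(|y|-1,z). \]
Then $\nu^{-1}(0)=S^q$, and the map $(y/|y|,\nu)$ identifies the tube $|\nu|<1$ with
$S^q\times B$, where $B$ is the open unit ball of $\R^{m-q}$.

Take $a'\ne b$ close to $b$. The sphere $g(a'\times S^q)$ is $C^1$-close to $S^q$ and disjoint
from it, so it is the graph of a map $s:S^q\to B-0$. This sphere is null-homotopic in
$\R^m-S^q$. Applying $\nu$, we see that $s$ is null-homotopic in $\R^{m-q}-0$, and hence in $B-0$.

Now move $a$ to $a'$ in $S^p-b$, and then deform $s$ smoothly to the constant
$(0,\dots,0,-\frac12)$. This gives an isotopy of $g(a\times S^q)$ in $\R^m-S^q$ that ends in the
hyperplane $x_m=-\frac12$. Extend it to an ambient isotopy fixed on $S^q$, and take the
half-space $x_m>-\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cell}]
Take a smooth function $\rho\ge0$ on $T\subset\R^{n+2}$ that is positive exactly on
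$V:=\Int D\times S^q$, and put $j(x):=\rho(x)x$. Since $T$ lies in a sphere centred at $0$, the
map $j$ embeds $V$ into $\R^{n+2}-0$. Outside $V$ both $j$ and $dj$ vanish. For a linear map
$\Lambda:\R^{n+2}\to\R^m$ consider the homotopy
\[ g_t:=(1-t)\,g\circ\psi+t\,g+t(1-t)\,\Lambda\circ j,\qquad 0\le t\le1. \]
Outside $V$ we have $g_t=g$ and $dg_t=dg$. If $\Lambda$ is close to $0$, then
$g_t(D\times S^q)\subset H$ for all $t$. Since $1+p+n<m$, by general position we can choose such a
$\Lambda$ so that
\[ g_t(x)\ne g_t(y)\quad\text{and}\quad dg_t(\xi)\ne0 \]
for all $t\in(0,1)$, $x\in\Int D\times c$, $y\in T-x$ and all nonzero vectors $\xi$ tangent to $T$
at $x$.

Thus every $g_t$ is injective on the compact set $T-W=(T-V)\cup(\Int D\times c)$ and is an
immersion at each point of this set. By compactness, $g_t$ restricts to an isotopy of a
neighborhood of $T-W$. This isotopy is stationary outside $V$ and keeps the points of
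$D\times S^q$ in $H$. So there is an ambient isotopy $\Phi_t$, supported in $H$, with
$\Phi_t\circ g\circ\psi=g_t$ near $T-W$. Put $h:=\Phi_1\circ g\circ\psi$.
\end{proof}

\subsection{Proof of Lemma \ref{l:cone}}

The statement is unaffected by applying a diffeomorphism supported in $H$ to all the data. So by
the disk theorem we may assume that $\Delta$ is a flat round disk. Take its centre as the origin,
and write $\con A:=\{tx : x\in A,\ 0\le t\le1\}$ for $A\subset\R^m$.

\smallskip
\emph{Construction of $Y$.}
Take a smooth function $\chi\ge0$, compactly supported in $H$, that vanishes on $N$ and is
positive on $X-N$. For $w\in\R^m$ close to $0$, the map $x\mapsto x+\chi(x)w$ is a diffeomorphism
that fixes $N$ pointwise and preserves $H$. Consider the equation
\[ x+\chi(x)w=sy,\qquad\text{where}\quad x\in X-N,\quad y\in N,\quad s\in\R. \]
The set $X-N$ is covered by a smooth map of a $k$-manifold into $\{\chi>0\}$. So by general
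position we can choose $w$ so that

$\bullet$ the set of points $y$ occurring in solutions has dimension at most $k+n+1-m$;

$\bullet$ none of these points lies in $Z\cap H$, because $k+(m-k-2)+1<m$.

Replace $X$ by its image under this diffeomorphism; this does not affect smallness. Define
compact sets
\[ P:=(\con X)\cap(N-\Int\Delta)\qquad\text{and}\qquad Y:=\con P\subset\con X\subset H. \]
The segments from $0$ to the points of $X\cap N$ lie in $\Int\Delta$. Hence every $y\in P$ has a
multiple $sy$ in $X-N$, that is, $y$ occurs in a solution. Therefore $\dim Y\le k+n+2-m$ and
$P\cap Z=\emptyset$. Since $Y\cap Z\subset P$, the set $Y$ misses $Z$.

\smallskip
\emph{Proof that $X$ is small if $Y$ is.}
Take a standard set $U\supset Y$. We may assume that $0\in U$: either $0\in Y$, or $Y$ is empty
and any standard neighborhood of $0\in N$ will do. The set
\[ U':=\{z\in\R^m : \text{the segment }[0,z]\text{ lies in }U\} \]
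is open and star-shaped, and it contains $0$ and $P$. So the compact sets $(\con X)-U'$ and
$N-\Int\Delta$ are disjoint. Take a compactly supported smooth function $\lambda:\R^m\to[0,1]$
equal to $1$ on the first set and to $0$ on the second. Let $\varphi_t$ be the flow of the vector
field
\[ z\mapsto-\lambda(z)z. \]
This field is tangent to $N$, because $\Delta$ is flat and the field vanishes on $N-\Int\Delta$.
So $\varphi_t(N)=N$.

For $t\ge0$ the flow moves points straight towards $0$, so it takes each of $\con X$ and $U'$ into
itself. A point $x\in X$ moves by the formula $\varphi_t(x)=e^{-t}x$ as long as it is outside
$U'$. Since $X$ is bounded and $U'$ is a neighborhood of $0$, for large $t$ we have
$\varphi_t(X)\subset U'\subset U$. Thus $X$ lies in the standard set $\varphi_t^{-1}(U)$.
\qed

\subsection{Proof of Theorem \ref{t:main}}

If $p=0$, then both dimension restrictions read $2m\ge3q+4$. The embeddings $g$ and $g\circ\psi$
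are unlinked, so they are isotopic by Theorem~\ref{t:hae}.b. From now on let $p\ge1$.

Since $p+q\ge\max\{2p,q\}$, the restriction in (a) implies that in (b). It also implies that $u$
is the trivial knot, by Theorem~\ref{t:hae}.a. So it suffices to prove (b), where we have
\[ m\ge n+p+2\ge n+3\qquad\text{and}\qquad 2m\ge2n+q+4\ge3q+4. \]

By Lemma~\ref{l:split} we may assume that an open half-space $H$ misses $g(a\times S^q)$ and
contains $g(D\times S^q)$, for some closed round disk $D$ centred at $b$. Identify $(S^p-a,b)$
with $(\R^p,0)$. Conjugation by dilations of $\R^p$ is an isotopy of $\psi$ that shrinks its
support into $\Int D\times S^q$. So Lemma~\ref{l:cell} gives an embedding $h$, isotopic to
$g\circ\psi$, and a compact set $C\subset W$ such that $h=g$ outside $C$ and
\[ X_0:=g(C)\cup h(C)\subset H. \]

Put
\[ N:=g(T)\quad\text{and}\quad Z:=g(a\times S^q\cup S^p\times c),\quad\text{so that}\quad
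N-Z\cong\R^n\quad\text{and}\quad\dim Z\le q. \]
We claim that $X_0$ is small. Since $h$ is injective and equals $g$ outside $C$, we have
$X_0\cap N=g(C)$. This set lies in the interior of a disk $\Delta\subset g(W)\subset H-Z$. Also
$Z\cap H\subset g(S^p\times c)$ and $p\le m-n-2$. So Lemma~\ref{l:cone} applies to $X_0$ with
$k=n$. It gives a compact set $X_1\subset\R^m-Z$ whose smallness implies that of $X_0$, and
\[ \dim X_1\le2n+2-m\le m-q-2. \]

It remains to see that every compact set $X\subset\R^m-Z$ with $\dim X\le k\le m-q-2$ is small.
We use induction on $k$. For $k<0$ the set $X$ is empty. For $k\ge0$ the compact set $X\cap N$
lies in the interior of a disk in $N-Z\cong\R^n$, and $\dim Z\le q\le m-k-2$. So
Lemma~\ref{l:cone} applies, now with $\R^m$ as the convex set. As $k+n+2-m<k$, the resulting set
$Y$ is small by induction, and so $X$ is small. This proves the claim.

Take a standard set $U\supset X_0$ and identify $(U,U\cap N)$ with $(\R^m,\R^n)$. Outside
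$g^{-1}(U)$ the embeddings $h$ and $g$ coincide. In $U$ the map $h\circ g^{-1}$ is an embedding
$\R^n\to\R^m$ equal to the inclusion outside a compact set. Conjugation by dilations is a
compactly supported isotopy of this embedding that shrinks its knotted part into an arbitrarily
small ball. Hence $[g\circ\psi]=[h]=[g]\#u$, where $u\in E^m(S^n)$ is the knot tied in that ball.
\qed

\end{document}
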